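\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{restated}{Theorem \ref{Theorem:Main} (Restated)}

\newcommand{\C}{\mathbb{C}}
\newcommand{\oo}{\mathscr{O}}
\newcommand{\alg}{\mathscr{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Rf}{\mathsf{R}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\kb}[1]{|#1\rangle\langle #1|}

\title{A note on parallel and noisy quantum queries\\ for permutation symmetric functions}
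\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chailloux \cite{Cha19} proved that $R(f)=O(Q^3(f))$ for every permutation symmetric function $f$, and Huang, Li, Ye and Zheng \cite{HLYZ26} lowered the exponent to the optimal value $2$. We show that the quadratic bound is the endpoint of two trade-offs, valid for all such functions over all alphabets. With $p$ quantum queries per round, $O(1+Q(f)/\sqrt p)$ rounds suffice. If the index of each query is measured with probability $\gamma$, then $O(Q(f)+\gamma Q^2(f))$ queries suffice, and $\gamma=1$ gives $R(f)=O(Q^2(f))$. Unstructured search shows that both bounds are optimal throughout their range. The main step is an exact simulation of $q$ queries to a randomly permuted input by $6q$ reflections about a single state that costs one query to prepare.
\end{abstract}

\section{Introduction}

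Query complexity is one of the few settings where the advantage of quantum algorithms can be determined unconditionally. The task is to evaluate a function $f:S\to\zo$, with $S\subseteq[M]^n$, on an input $x$ that is available only through an oracle. We view $x$ as a map $[n]\to[M]$ and count only the calls to the oracle. The numbers of calls needed for error at most $1/3$ by randomized and by quantum algorithms are written $R(f)$ and $Q(f)$.

The measure $Q(f)$ allows a long sequence of perfectly coherent queries. Two standard variants ask what happens when this resource is limited. In the first, the algorithm makes $p$ queries at a time, and $Q^{p\|}(f)$ counts the rounds. In the second, the index register of each query is measured with probability $\gamma$, and $Q_\gamma(f)$ counts the queries, so that $Q_0(f)=Q(f)$ and $Q_1(f)=R(f)$. Both variants are understood for unstructured search, where $Q(\OR_n)=\Theta(\sqrt n)$ \cite{Gro96,BBBV97}:
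\begin{itemize}
\item $Q^{p\|}(\OR_n)=\Theta(\sqrt{n/p})$ for $1\le p\le n$ \cite{Zal99,JMW17}.
\item $Q_\gamma(\OR_n)=\Omega(\sqrt n+\gamma n)$, and running many short Grover searches matches this \cite{Ros23,HLS24,ARS26}.
\end{itemize}
These upper bounds use the fact that a search splits into independent smaller searches. A general algorithm does not split in this way. For instance, iterating a random function is inherently sequential \cite{CFHL21}. For the noisy model, Agarwal, Rao and Song \cite{ARS26} ask for a general simulation theorem whose overhead approaches their lower bounds.

We study both models for the following class of functions.

\begin{definition}
A function $f:S\to\zo$ with $S\subseteq[M]^n$ is permutation symmetric if $x\circ\pi\in S$ and $f(x\circ\pi)=f(x)$ for all $x\in S$ and all permutations $\pi\in S_n$.
\end{definition}

This is the symmetry ``of the first type'' of \cite{Cha19}. The function may be partial, the alphabet is arbitrary, and no invariance under renaming of symbols is required. Assuming that extra invariance, Aaronson and Ambainis \cite{AA14} proved $R(f)=\widetilde O(Q^7(f))$. Chailloux \cite{Cha19} removed the assumption and obtained $R(f)=O(Q^3(f))$, using the small-range distributions of Zhandry \cite{Zha15}. The best known result is the following.

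\begin{theorem}[\cite{HLYZ26}]\label{Theorem:Old}
Every permutation symmetric function $f$ satisfies $R(f)=O(Q^2(f))$.
\end{theorem}

The paper \cite{HLYZ26} also treats small success biases. Other symmetry groups are studied there and in \cite{BCG+20,Ami26}. The exponent in Theorem \ref{Theorem:Old} cannot be lowered, because of search. However, the theorem only offers a choice between keeping the quantum algorithm as it is and making it entirely classical. Writing $Q=Q(f)$, it gives $O(\min\{Q,1+Q^2/p\})$ rounds in the parallel model, and $O(Q^2)$ noisy queries once $\gamma\gg1/Q$.

\paragraph{Contribution.}
We prove that every permutation symmetric function can be parallelized, and protected from dephasing, at least as well as unstructured search.

\begin{theorem}\label{Theorem:Main}
For every permutation symmetric function $f$, every integer $p\ge1$ and every $\gamma\in[0,1]$,
$$Q^{p\|}(f)=O\!\left(1+\frac{Q(f)}{\sqrt p}\right)\qquad\text{and}\qquad Q_\gamma(f)=O\!\left(Q(f)+\gamma\,Q^2(f)\right).$$
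The implied constants are absolute.
\end{theorem}

Theorem \ref{Theorem:Old} is the case $\gamma=1$. In between the endpoints, the gain is polynomial. For $p=Q$ the bound on the number of rounds drops from $Q$ to $\sqrt Q$, and for $\gamma=Q^{-1/2}$ the bound on the number of noisy queries drops from $Q^2$ to $Q^{3/2}$. By the results quoted above, $\OR_n$ attains both bounds for every $p\le n$ and every $\gamma$. The second bound is a simulation theorem of the kind requested in \cite{ARS26}, for the class of symmetric functions. The parallelization introduces no error at all, so it also applies to exact, one-sided and small-bias algorithms.

As in \cite{Cha19}, we take a $q$-query algorithm and run it on $x\circ\pi$ for a uniformly random $\pi$. The proof then has the following steps.
\begin{itemize}
\item We keep $\pi$ in superposition and store the resulting state in a memory that holds pairs $(j,x_j)$. A symmetric operation that leaves the stored indices unchanged needs no query.
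\item With a suitable encoding, the only remaining operation is the creation or removal of the state $\frac1{\sqrt n}\sum_j\ket{j,x_j}$. This gives an exact simulation by $6q$ reflections about one state $\ket{\phi_x}$ (Proposition \ref{Proposition:Main}).
\item A block of $k$ such reflections can be applied exactly in four rounds of $3k^2$ queries. This gives the first bound.
\item One such reflection can be applied with $3m$ noisy queries and error $O(\gamma/m+\gamma/n)$. Taking $m\approx1+\gamma q$ gives the second bound.
\end{itemize}

The first two steps are in the spirit of Zhandry's compressed oracle \cite{Zha19}. The proof of Theorem \ref{Theorem:Old} uses the compressed permutation oracle of \cite{CM26}, with an error bound of order $n^{-1/2}$ per query. This is enough there, since for $q\ge\sqrt n$ the classical algorithm can read all of $x$. Theorem \ref{Theorem:Main} is nontrivial for $q$ up to order $n$, so we need a more accurate tool. Exact descriptions of a random permutation oracle through representation theory appear in \cite{Ros21,GY25,FLM+26}. The new feature of ours is that all stored indices carry their symbols $x_j$, at a constant cost per query.

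For the last two steps, it is known that copies of a state let one reflect about it approximately, by partial swaps \cite{LMR14,KLL+17} or through the symmetric subspace \cite{JLS18}. This idea underlies the conversion of queries into samples in \cite{TWZ25}. We use further queries to undo the error of these constructions, by oblivious amplitude amplification \cite{BCC+14} in the parallel model and by a spin echo in the noisy model. A different approach to noisy oracles, for noise acting on individual qubits, is developed in \cite{SC26}.

\section{Preliminaries}

\subsection{Notations}

\paragraph{Oracles.}
Symbols are added modulo $M$, and $\oo_x\ket i\ket a=\ket i\ket{a+x_i}$. The two registers are the index register and the answer register. One call suffices to apply $\oo_x^\dagger$: negate the answer before and after the call. One call also suffices for a controlled query: when the control is $0$, exchange the answer register with a register in uniform superposition, on which $\oo_x$ acts trivially. The noisy oracle is the channel
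$$\rho\ \mapsto\ \oo_x\Big((1-\gamma)\rho+\gamma\sum_{i}\kb i\,\rho\,\kb i\Big)\oo_x^\dagger,$$
where the projectors act on the index register. The two constructions above do not touch that register, so they also work for the noisy oracle. Classical queries are unaffected by the noise.

\paragraph{Query complexity.}
Input-independent operations are perfect and cost nothing. The measure $Q^{p\|}(f)$ is the least number of calls to $\oo_x^{\otimes p}$ needed to compute $f$ with error at most $1/3$. The measure $Q_\gamma(f)$ is the least number of calls to the noisy oracle needed for the same task. The algorithm knows $\gamma$, but is not told which calls were dephased. A call whose index is measured can be simulated with one classical query, which explains $Q_1(f)=R(f)$.

\paragraph{States and channels.}
We write $\ket u=\frac1{\sqrt n}\sum_{j\in[n]}\ket j$. The norm $\|\cdot\|$ is the operator norm and $\|\cdot\|_\diamond$ is the diamond norm. A linear map between representations of a group is equivariant if it commutes with the group action.

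\subsection{Harmonic tensors}

Let $U$ be a finite set. We view a tensor $F\in(\C^U)^{\otimes s}$ as a function on $U^s$, and we call a tuple \emph{distinct} if it has no repeated entry. The tensor $F$ is \emph{harmonic} if it is supported on distinct tuples and sums to zero whenever one coordinate runs over $U$ while the others are fixed. Harmonic tensors form a space $H_s(U)$, with $H_0(U)=\C$. We abbreviate $H_s=H_s([n])$.

The symmetric group of $U$ acts on $H_s(U)$ by relabeling all entries. Permutations of the $s$ registers also preserve $H_s(U)$, and they commute with this action. The next lemma is standard (see for instance \cite{SS15}); we include its short proof.

\begin{lemma}\label{Lemma:Harmonic}
\begin{enumerate}
\item Every irreducible representation that occurs in the space of functions on distinct $s$-tuples of $U$ occurs in $H_{s'}(U)$ for some $s'\le s$.
\item An $S_n$-equivariant map $H_s\to H_{s'}$ is zero if $s\ne s'$, and is a linear combination of register permutations if $s=s'$.
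\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_s$ be the space of functions on distinct $s$-tuples. Summing out each of the $s$ coordinates gives an equivariant map $E_s\to E_{s-1}^{\oplus s}$ with kernel $H_s(U)$. Hence every irreducible constituent of $E_s$ occurs in $H_s(U)$ or in $E_{s-1}$, and the first claim follows by induction.

For the second claim, extend the map by zero to an equivariant map $E_s\to E_{s'}$. Its matrix entry at $(J',J)$ depends only on the partial matching $\{(k,\ell):j'_k=j_\ell\}$. By inclusion--exclusion, the matrix is a linear combination of the matrices
$$D_\mu(J',J)=\prod_{(k,\ell)\in\mu}\mathbf 1[j'_k=j_\ell],$$
where $\mu$ ranges over partial matchings. Let $F\in H_s$ and $F'\in H_{s'}$. If $\mu$ leaves a coordinate unmatched, summing over this coordinate shows that $\langle F',D_\mu F\rangle=0$. Otherwise $s=s'$ and $D_\mu$ is a register permutation.
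\end{proof}

\section{Proving our main theorem}

Throughout this section, $\alg$ is a quantum algorithm that makes $q\ge1$ queries. We write $\mu_x$ for its output distribution on $x\circ\pi$, where $\pi\in S_n$ is uniformly random. If $f$ is permutation symmetric and $\alg$ computes $f$ with error at most $\varepsilon$, then a sample from $\mu_x$ equals $f(x)$ with probability at least $1-\varepsilon$. Our task is therefore to sample from $\mu_x$.

A \emph{cell} is a register $\C^2\otimes\C^n\otimes\C^M$, in which we single out the orthonormal states $\ket\bot=\ket0\ket u\ket0$ and $\ket{j,a}=\ket1\ket j\ket a$. Given complex numbers $z=(z_1,\dots,z_n)$ of modulus one, define the following state of a qubit and a cell, and the reflection about it:
$$\ket{\phi_{x,z}}=\ket0\otimes\frac1{\sqrt2}\Big(\ket\bot-\frac1{\sqrt n}\sum_{j}z_j\ket{j,x_j}\Big),\qquad \Rf_{x,z}=I-2\kb{\phi_{x,z}}.$$
We drop $z$ from the notation when every $z_j$ equals $1$. The phases are needed only in Lemma \ref{Lemma:Classical}. Let $\oo'_x$ be the query controlled by the first qubit of the cell. Then
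$$\ket{\phi_x}=\oo'_x\ket{\phi_*},\qquad\text{where }\ket{\phi_*}=\ket0\otimes\tfrac{\ket0-\ket1}{\sqrt2}\ket u\ket0,$$
so $\ket{\phi_x}$ costs one query.

\begin{proposition}\label{Proposition:Main}
Suppose that $q\le n/4$. There is a circuit made of input-independent unitaries and $6q$ calls to a black box with the following property. For all $x\in[M]^n$ and all $z$, if the black box is $\Rf_{x,z}$, then the output distribution of the circuit is exactly $\mu_x$.
\end{proposition}

The next three subsections prove this proposition, and they assume $q\le n/4$.

\subsection{Working with indices only}

It is convenient to describe the circuit without writing the symbols $x_j$. The \emph{memory} consists of registers numbered $0,\dots,q$, each with orthonormal basis $\ket\bot,\ket1,\dots,\ket n$. A register in state $\ket\bot$ is \emph{empty}. The group $S_n$ relabels the indices in all registers and fixes $\bot$. There are also \emph{ordinary} registers, on which $S_n$ acts trivially. They include an answer register and a qubit $e$.

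An \emph{index circuit} starts with an empty memory and an input-independent state of the ordinary registers. It may use three kinds of gates.
\begin{itemize}
\item Free unitaries. An operator on the memory and the ordinary registers is \emph{free} if it is input-independent and block diagonal with respect to the multiset of indices in the memory. Free operators form a finite-dimensional $*$-algebra. It contains the permutations of memory registers, the tests of emptiness and equality, and all input-independent operators on ordinary registers.
\item The \emph{lookup}. If register $0$ contains an index $j$, it adds $x_j$ to the answer register. Otherwise it does nothing.
\item The reflection $\Rf$ about $\ket0\otimes\frac{\ket\bot-\ket u}{\sqrt2}$, acting on $e$ and register $0$. It exchanges $\ket0\ket\bot$ with $\ket0\ket u$ and fixes every vector orthogonal to both.
\end{itemize}

\begin{lemma}\label{Lemma:Translation}
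An index circuit with $k$ gates $\Rf$ can be turned into a circuit of input-independent unitaries and $k$ calls to $\Rf_{x,z}$ that produces the same reduced state on the ordinary registers, for all $x$ and $z$.
\end{lemma}

\begin{proof}
Replace each memory register by a cell. Let $W$ be the isometry that acts on each memory register by $\ket\bot\mapsto\ket\bot$ and $\ket j\mapsto z_j\ket{j,x_j}$. The image of the initial state under $W$ does not depend on $x$ or $z$. It is therefore enough to find, for each gate $G$, a gate $\widetilde G$ of the allowed type with $\widetilde GW=WG$.

For $G=\Rf$, take $\widetilde G=\Rf_{x,z}$. For the lookup, add the symbol stored in cell $0$ to the answer register.

Now let $G$ be free. Take a multiset $h$ of indices and an assignment $a$ of one symbol to each index that occurs in $h$. Replacing every $j$ by $(j,a(j))$ gives a copy of the block of $h$. The copies for different pairs $(h,a)$ are orthogonal. Let $\widetilde G$ act on each copy as $G$ acts on the block of $h$, and as the identity on the orthogonal complement of all the copies. This unitary is input-independent. The isometry $W$ sends the block of $h$ to one of its copies and multiplies it by the scalar $\prod_{j\in h}z_j$, taken with multiplicity. Hence $\widetilde GW=WG$.
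\end{proof}

We use two subspaces of the memory. For $0\le s\le q$, let $G_s$ be the space of tensors on registers $0,\dots,s$ that are supported on distinct tuples and sum to zero in each of the coordinates $1,\dots,s$. No condition is placed on the sum over coordinate $0$, so $H_{s+1}\subseteq G_s$. Let $\bot H_s$ be the copy of $H_s$ on registers $1,\dots,s$. In all these spaces the remaining registers are empty. Set
$$\cG=\bigoplus_{s=0}^qG_s,\qquad\cH=\bigoplus_{s=0}^q\big(H_{s+1}\oplus\bot H_s\big).$$
In each of these two sums, different summands occupy different sets of registers, so they are orthogonal. The lookup preserves $\cG$, and we will simulate queries there. The operations between queries will be simulated in $\cH$, thanks to the following lemma.

\begin{lemma}\label{Lemma:Free}
Let $\cK$ be an ordinary register. Every input-independent equivariant unitary on $\cH\otimes\cK$ is the restriction of a free unitary. Every $S_n$-invariant vector in $\cH\otimes\cK$ has an empty memory.
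\end{lemma}

\begin{proof}
Each summand of $\cH$ is a copy of some $H_a$. Consider the operators that project on the occupancy pattern of one summand and then permute the registers so as to map it onto a summand with the same $a$. These operators are free. They and their adjoints preserve $\cH$, so they commute with the projector onto $\cH$.

By Lemma \ref{Lemma:Harmonic}, an equivariant unitary $Z$ on $\cH\otimes\cK$ is the restriction of a sum $Z_0$ of such operators tensored with operators on $\cK$. Thus $Z_0$ lies in the finite-dimensional $*$-algebra of free operators that commute with the projector onto $\cH\otimes\cK$. This algebra contains a unitary $Z_1$ with $Z_0=Z_1(Z_0^\dagger Z_0)^{1/2}$. On $\cH\otimes\cK$ we have $Z_0^\dagger Z_0=I$, so $Z_1$ restricts to $Z$.

An invariant vector in $H_a$ defines an equivariant map $H_0\to H_a$, so it vanishes for $a\ge1$. The only copy of $H_0$ in $\cH$ is the empty memory.
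\end{proof}

\subsection{Changing the encoding with three reflections}

We now construct a unitary from $\cH$ onto $\cG$. It fixes $H_{s+1}$, and it maps $\bot H_s$ onto the rest of $G_s$ by creating the state $\ket u$ in register $0$ and applying a correction.

\begin{lemma}\label{Lemma:Correction}
For $0\le s\le q$, there is a free equivariant operator $\Omega_s$ on $(\C^n)^{\otimes(s+1)}$, with $\|\Omega_s\|\le2$, such that the map $B_s:F\mapsto\Omega_s(\ket u\otimes F)$ on $(\C^n)^{\otimes s}$ satisfies:
\begin{enumerate}
\item $B_sH_s\subseteq G_s$ and $B_s^\dagger G_s\subseteq H_s$;
\item $B_s^\dagger B_sF=F$ for all $F\in H_s$;
\item for $g\in G_s$, we have $B_s^\dagger g=0$ if and only if $g\in H_{s+1}$.
\end{enumerate}
In particular, $G_s$ is the orthogonal direct sum of $H_{s+1}$ and $B_sH_s$.
\end{lemma}

\begin{proof}
Let $\tau_{k\ell}$ exchange registers $k$ and $\ell$, and let $\Pi$ project on distinct $(s+1)$-tuples. For $\ell\in[s]$, define
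$$c_\ell=\Big(n-s-\sum_{k\in[s]\setminus\{\ell\}}\tau_{k\ell}\Big)^{-1},\qquad\omega=I+\sum_{\ell=1}^s\tau_{0\ell}\,c_\ell,\qquad N=\frac1n\Big(n-s-\sum_{\ell=1}^sc_\ell\Big).$$
The $c_\ell$ are Hermitian, with $0<c_\ell\le1/(n-2s+1)$. Since $s\le n/4$ and $n\ge4$, we get $\sum_\ell\|c_\ell\|\le1/2$, so $\|\omega\|\le3/2$ and $N\ge5/8$. Put
$$\Omega_s=\omega\,\Pi\,N^{-1/2}.$$
This operator is free and equivariant, and $\|\Omega_s\|^2\le\frac94\cdot\frac85<4$. The operators $c_\ell$ and $N^{\pm1/2}$ are linear combinations of permutations of registers $1,\dots,s$, so they preserve $H_s$. By symmetry, $\tau_{k\ell}c_\ell=c_k\tau_{k\ell}$ for distinct $k,\ell\in[s]$.

For $F\in H_s$, let $a(F)=\sqrt n\,\Pi(\ket u\otimes F)$. This function equals $F(j_1,\dots,j_s)$ on a distinct tuple $(j_0,\dots,j_s)$ and is zero elsewhere. We have
\begin{equation}\label{Eq:B}
B_sF=n^{-1/2}\,\omega\,a(N^{-1/2}F),\qquad\omega\,a(F)=a(F)+\sum_{\ell=1}^s\tau_{0\ell}\,a(c_\ell F).
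\end{equation}

We first compute the sum of $\omega\,a(F)$ over a coordinate $k\in[s]$. Fix the other coordinates. We may assume that they are distinct, since otherwise all terms vanish. Let $J^k$ be the tuple $(j_1,\dots,j_s)$ with $j_k$ replaced by $j_0$. For any $F'\in H_s$,
\begin{align*}
\sum_{j_k}a(F')&=-F'(J^k),\\
\sum_{j_k}\tau_{0k}\,a(F')&=(n-s)\,F'(J^k),\\
\sum_{j_k}\tau_{0\ell}\,a(F')&=-(\tau_{k\ell}F')(J^k)\qquad(\ell\in[s]\setminus\{k\}).
\end{align*}
The first line is a vanishing sum of $F'$ from which the term $j_k=j_0$ has been removed. The third is a vanishing sum from which the term $j_k=j_\ell$ has been removed. In the second, the summand is the same for each of the $n-s$ allowed values of $j_k$. The sum of $\omega\,a(F)$ over $j_k$ is therefore the value at $J^k$ of
$$-F+(n-s)c_kF-\sum_{\ell\ne k}\tau_{k\ell}c_\ell F=-F+c_k\Big(n-s-\sum_{\ell\ne k}\tau_{k\ell}\Big)F=0.$$
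Thus $\omega\,a(F)\in G_s$, and $B_sH_s\subseteq G_s$.

Let $\Sigma_0$ denote summation over coordinate $0$. The same reasoning gives $\Sigma_0\,a(F')=(n-s)F'$ and $\Sigma_0\,\tau_{0\ell}\,a(F')=-F'$. Hence
\begin{equation}\label{Eq:Sum}
\Sigma_0\,\omega\,a(F)=nNF.
\end{equation}

Now take $g\in G_s$. Then $\Sigma_0g\in H_s$, and $\Sigma_0g=0$ exactly when $g\in H_{s+1}$. Moreover $\Sigma_0\tau_{0\ell}\,g=0$ for $\ell\in[s]$, because this sums $g$ over its coordinate $\ell$. Since $\Pi$ commutes with $\omega^\dagger=I+\sum_\ell c_\ell\tau_{0\ell}$ and fixes $g$, we obtain
$$B_s^\dagger g=(nN)^{-1/2}\,\Sigma_0\,\omega^\dagger g=(nN)^{-1/2}\,\Sigma_0g.$$
This proves the rest of item 1, and item 3. Together with \eqref{Eq:B} and \eqref{Eq:Sum}, it proves item 2.

Finally, each $g\in G_s$ is the sum of $B_sB_s^\dagger g\in B_sH_s$ and $g-B_sB_s^\dagger g$. The latter lies in $G_s$ and is annihilated by $B_s^\dagger$, so it belongs to $H_{s+1}$. The two spaces are orthogonal by item 3.
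\end{proof}

We can thus define an equivariant unitary $\Theta:\cH\to\cG$ by
$$\Theta g=g\quad(g\in H_{s+1}),\qquad\Theta(\ket\bot\otimes F)=B_sF\quad(F\in H_s).$$
It can be implemented exactly with one step of amplitude amplification \cite{BHMT02}.

\begin{lemma}\label{Lemma:Theta}
There is a product of free unitaries and three gates $\Rf$ that maps $\ket0_e\otimes v$ to $\ket0_e\otimes\Theta v$ for all $v\in\cH$. Its inverse implements $\Theta^\dagger$ on $\cG$ at the same cost.
\end{lemma}

\begin{proof}
Let $C$ act as $\Omega_s/2$ when the occupied registers are exactly $0,\dots,s$, and as the identity on all other occupancy patterns. This is a free contraction, so
$$V=\begin{pmatrix}C&-\sqrt{I-CC^\dagger}\\ \sqrt{I-C^\dagger C}&C^\dagger\end{pmatrix},$$
written in the basis of $e$, is a free unitary. It preserves occupancy patterns, and it is the identity when register $0$ is empty.

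The reflection $\Rf_u$ about $\ket0\ket u$, on $e$ and register $0$, is the reflection about $\ket0\ket\bot$ conjugated by $\Rf$. It therefore costs two gates $\Rf$. Define
$$E=V\Rf V^\dagger,\qquad E'=V\Rf_uV^\dagger,\qquad Z=I-2\kb0_e.$$
Our circuit is $-E'ZE$. To analyze it, note that for $g\in G_s$, register $0$ is occupied in $V^\dagger(\ket0\otimes g)$, and the projection of this vector on $\ket0\ket u$ is
\begin{equation}\label{Eq:Proj}
\tfrac12\ket0\ket u\otimes B_s^\dagger g.
\end{equation}

If $g\in H_{s+1}$, then \eqref{Eq:Proj} vanishes. So $E$ and $E'$ fix $\ket0\otimes g$, while $Z$ negates it, and the circuit fixes $\ket0\otimes g$.

If $F\in H_s$, put $\alpha=V(\ket0\ket u\otimes F)$ and $\beta=\ket0\otimes B_sF$. Then $E(\ket0\ket\bot\otimes F)=\alpha$. The component of $\alpha$ with $e=0$ is $\beta/2$, so $Z\alpha=\alpha-\beta$. We have $E'\alpha=-\alpha$, and \eqref{Eq:Proj} with $B_s^\dagger B_sF=F$ gives $E'\beta=\beta-\alpha$. Hence $-E'Z\alpha=\alpha+(\beta-\alpha)=\beta$, as required.
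\end{proof}

\subsection{Simulating a random permutation exactly}

Write the state space of $\alg$ as $\C^n\otimes\cW$, where $\C^n$ is the index register and $\cW$ contains the answer register and the workspace. We may assume that $\alg$ starts in a fixed pure state, applies the oracle followed by a unitary $U_t$ for $t=1,\dots,q$, and obtains its output by measuring $\cW$.

Add a register that holds $\pi\in S_n$, initially in uniform superposition, and let $\cV=\C^{S_n}\otimes\C^n$. The group $S_n$ acts on $\cV$ by $\sigma\ket{\pi,i}=\ket{\sigma\pi,i}$. Let $P_j$ project on the basis states with $\pi(i)=j$, so that $\sigma P_j\sigma^{-1}=P_{\sigma(j)}$. If $X$ adds $1$ to the answer register, a query to $x\circ\pi$ is the operator $\sum_jP_j\otimes X^{x_j}$. Let $\Psi_t\in\cV\otimes\cW$ be the state after $t$ queries and $U_t$. The initial state $\Psi_0$ is $S_n$-invariant, and measuring $\cW$ in $\Psi_q$ gives $\mu_x$.

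Let $L_t\subseteq\C^{S_n}$ be spanned by the indicator functions of the events $\pi(i_1)=j_1,\dots,\pi(i_t)=j_t$, and let $\cV_t=L_t\otimes\C^n$. These spaces are $S_n$-invariant and increasing, and $P_j\cV_t\subseteq\cV_{t+1}$. Each $U_t$ is equivariant and preserves every $\cV_{t'}\otimes\cW$. By induction, $\Psi_t\in\cV_t\otimes\cW\subseteq\cV_q\otimes\cW$. Finally, put
$$\cY=\bigoplus_{j\in[n]}P_j\cV_q.$$
This space contains $\cV_q$ and is preserved by $S_n$ and by every $P_j$.

\begin{lemma}\label{Lemma:Embedding}
There are an ordinary register $\cK$ and an equivariant isometry $\iota:\cY\to\cG\otimes\cK$ such that $\iota P_j=\kb j_0\,\iota$ for all $j$, where $\kb j_0$ acts on register $0$.
\end{lemma}

\begin{proof}
For fixed $i_1,\dots,i_q$, the corresponding indicator functions span a quotient of the representation $(\C^n)^{\otimes q}$. So every irreducible constituent of $\cV_q$ occurs in $(\C^n)^{\otimes q}$.

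Let $S_{n-1}$ be the stabilizer of $n$. It commutes with $P_n$, so $P_n\cV_q$ is a quotient of $\cV_q$ as a representation of $S_{n-1}$. Each orbit of $S_{n-1}$ on $[n]^q$ is isomorphic to the set of distinct $s$-tuples of $[n-1]$, for some $s\le q$. By Lemma \ref{Lemma:Harmonic}, every irreducible constituent of $P_n\cV_q$ then occurs in
$$\bigoplus_{s=0}^q\ket n\otimes H_s([n-1])=\kb n_0\,\cG.$$
For $\cK$ of large enough dimension, we get an $S_{n-1}$-equivariant isometry $\iota_n$ from $P_n\cV_q$ to $(\kb n_0\,\cG)\otimes\cK$.

On $P_j\cV_q$, define $\iota=\sigma\iota_n\sigma^{-1}$ for any $\sigma$ with $\sigma(n)=j$. The choice of $\sigma$ does not matter, because $\iota_n$ is $S_{n-1}$-equivariant. The image of $P_j\cV_q$ has $j$ in register $0$. So $\iota$ is an isometry with the required relation, and it is equivariant by construction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Proposition:Main}]
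Let $U'_t$ be the unitary on $\cG\otimes\cK\otimes\cW$ that equals $\iota U_t\iota^\dagger$ on $\iota(\cV_q)\otimes\cW$ and is the identity on the orthogonal complement. It is equivariant and input-independent. By Lemma \ref{Lemma:Free}, $\Theta^\dagger U'_t\Theta$ extends to a free unitary $Z_t$. By the same lemma, the invariant vector $\Theta^\dagger\iota\Psi_0$ has an empty memory.

Consider the index circuit that starts in $\ket0_e\otimes\Theta^\dagger\iota\Psi_0$ and, for $t=1,\dots,q$, applies
$$\Theta,\qquad\text{the lookup},\qquad\Theta^\dagger,\qquad Z_t,$$
in this order. By Lemma \ref{Lemma:Embedding}, the lookup acts on $\iota(\cY)\otimes\cW$ exactly as $\sum_jP_j\otimes X^{x_j}$ acts on $\cY\otimes\cW$. By induction, the state after step $t$ is $\ket0_e\otimes\Theta^\dagger\iota\Psi_t$. The isometry $\Theta^\dagger\iota$ does not act on $\cW$, so measuring $\cW$ at the end gives $\mu_x$. By Lemma \ref{Lemma:Theta}, the circuit has $6q$ gates $\Rf$. Lemma \ref{Lemma:Translation} turns it into the required circuit.
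\end{proof}

\subsection{Constructing a parallel query algorithm}

To parallelize the circuit of Proposition \ref{Proposition:Main}, we replace each reflection by an unbiased estimator of it, built from copies of $\ket{\phi_x}$. The estimator has norm slightly larger than $1$, and amplitude amplification removes the resulting normalization.

\begin{lemma}\label{Lemma:Block}
Let $U$ be a product of input-independent unitaries and at most $k$ reflections $\Rf_x$, and let $\ket\Phi=\ket0\otimes\ket{\phi_x}^{\otimes3k^2}$. The map $v\otimes\ket\Phi\mapsto Uv\otimes\ket\Phi$ can be implemented exactly in four rounds of $3k^2$ queries.
\end{lemma}

\begin{proof}
Let $m=3k$, and let $\Pi_{\rm sym}$ be the projector on the symmetric subspace of $m+1$ registers, each of the same type as the register of $\ket{\phi_x}$. Define
$$Y=\Big(1+\frac2m\Big)I-2\Big(1+\frac1m\Big)\Pi_{\rm sym}.$$
Its eigenvalues are $1+2/m$ and $-1$. Contracting the last $m$ registers with $\ket{\phi_x}^{\otimes m}$ gives
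$$\bra{\phi_x}^{\otimes m}\,\Pi_{\rm sym}\,\ket{\phi_x}^{\otimes m}=\frac{I+m\kb{\phi_x}}{m+1},\qquad\text{so}\qquad\bra{\phi_x}^{\otimes m}\,Y\,\ket{\phi_x}^{\otimes m}=\Rf_x.$$

Replace each reflection in $U$ by $Y$, using a different group of $m$ copies each time. The resulting operator $\widehat U$ is input-independent, and its contraction with all the copies is $U$. Also,
$$\|\widehat U\|\le\Big(1+\frac2{3k}\Big)^k\le e^{2/3}<2.$$
Dilate $\widehat U/2$ to a unitary $V$ with one more qubit, as in Lemma \ref{Lemma:Theta}. Then $\bra\Phi V\ket\Phi=U/2$. With $\Rf_\Phi=I-2\kb\Phi$, expanding the product gives
$$\bra\Phi\big(-V\Rf_\Phi V^\dagger\Rf_\Phi V\big)\ket\Phi=3\cdot\frac U2-4\cdot\frac U2\frac{U^\dagger}2\frac U2=U.$$
Since $U$ is unitary, $-V\Rf_\Phi V^\dagger\Rf_\Phi V$ maps $v\otimes\ket\Phi$ to $Uv\otimes\ket\Phi$. Each $\Rf_\Phi$ takes two rounds: apply $\oo_x'^{\dagger}$ to all copies, reflect about $\ket0\otimes\ket{\phi_*}^{\otimes3k^2}$, and apply $\oo'_x$ to all copies.
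\end{proof}

\begin{proposition}\label{Proposition:Parallel}
For all $q,p\ge1$, one can sample exactly from $\mu_x$ in at most $5+84\,q/\sqrt p$ rounds of $p$ queries.
\end{proposition}

\begin{proof}
If $p\le2$, run $\alg$ on $x\circ\pi$ directly. If $q>n/4$, read all of $x$ in $\lceil n/p\rceil\le1+4q/p$ rounds, and then simulate $\alg$ without queries.

Otherwise let $k=\lfloor\sqrt{p/3}\rfloor\ge\sqrt{p/12}$. Cut the circuit of Proposition \ref{Proposition:Main} into $\lceil6q/k\rceil$ blocks with at most $k$ reflections each. Prepare $\ket\Phi$ in one round, and apply Lemma \ref{Lemma:Block} to the blocks in turn, reusing $\ket\Phi$. The number of rounds is $1+4\lceil6q/k\rceil\le5+84\,q/\sqrt p$.
\end{proof}

\subsection{Constructing a noisy query algorithm}

In the noisy model, we never apply the oracle to the memory. We apply it to fresh helper registers, which interact weakly with the memory through partial swaps.

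Let $\SW$ exchange the register on which $\Rf_x$ should act with a helper of the same type. For any state $\rho$ of the helper and any operator $\xi$ on the remaining registers,
\begin{equation}\label{Eq:Swap}
\operatorname{tr}_{\rm helper}[\SW,\xi\otimes\rho]=[\rho,\xi],
\end{equation}
where on the right $\rho$ acts on the target register. This is the identity behind density matrix exponentiation \cite{LMR14}. We also use that $\|[A,\cdot]\|_\diamond\le2\|A\|$ for every operator $A$.

\begin{lemma}\label{Lemma:Echo}
There is an absolute constant $c\ge1$ with the following property. For all $\gamma\le1/2$ and $m\ge1$, one can use $3m$ noisy queries to implement a channel within diamond distance $c(\gamma/m+\gamma/n)$ of conjugation by $\Rf_x$.
\end{lemma}

\begin{proof}
Write $P=\kb{\phi_x}$ and $\mathscr L=i[P,\cdot]$, so that $e^{\beta\mathscr L}$ is conjugation by $e^{i\beta P}$. Given $\theta>0$, consider the following procedure, which makes three queries.
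\begin{enumerate}
\item Prepare a helper in state $\ket{\phi_*}$ and apply $\oo'_x$ to it.
\item Apply $e^{i\theta\SW}$.
\item Apply $\oo_x'^\dagger$, then $2\kb{\phi_*}-I$, then $\oo'_x$ to the helper.
\item Apply $e^{i\theta\SW}$ and discard the helper.
\end{enumerate}
Let $\nu\subseteq\{1,2,3\}$ be the set of dephased queries, and let $\mathscr C_\nu$ be the channel obtained for this $\nu$.

\emph{No dephasing.} If $\nu=\emptyset$, step 3 applies $2P-I$ to the helper. The vector $\phi_x\otimes\phi_x$ is multiplied by $e^{2i\theta}$. For $v\perp\phi_x$, consider the plane spanned by $v\otimes\phi_x$ and $\phi_x\otimes v$. On this plane $I\otimes(2P-I)$ anticommutes with $\SW$, so the two partial swaps cancel and $v\otimes\phi_x$ is fixed. Hence $\mathscr C_\emptyset=e^{2\theta\mathscr L}$ exactly.

\emph{Some dephasing.} Let $\rho_\nu$ and $\rho'_\nu$ be the states of the helper after steps 1 and 3 when $\theta=0$. As a function of $\theta$, the channel $\mathscr C_\nu$ has second derivative of diamond norm at most $16$, since each partial swap has a generator of diamond norm at most $2$. By \eqref{Eq:Swap} and Taylor's formula,
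$$\mathscr C_\nu=\id+i\theta[\rho_\nu+\rho'_\nu,\cdot]+\mathscr E_\nu,\qquad\|\mathscr E_\nu\|_\diamond\le8\theta^2.$$
When $\theta=0$, the helper is in the pure state $\phi_*$ or $\phi_x$ just before the first dephased query. In both states, each index has probability $1/n$. After dephasing, the density matrix of the helper therefore has operator norm $1/n$. The later operations are unital channels, and they cannot increase this norm. So $\|\rho'_\nu\|\le1/n$ for $\nu\ne\emptyset$, and $\|\rho_\nu\|\le1/n$ if $1\in\nu$. If $1\notin\nu$, then $\rho_\nu=P$.

\emph{Averaging.} Put $\kappa=\Pr[\nu=\emptyset]=(1-\gamma)^3$ and $b=(1-\gamma)+\kappa$. Then $1-\kappa\le3\gamma$, $0\le2-b\le4\gamma$ and $b\ge5/8$. The average of $\rho_\nu+\rho'_\nu$ is $bP+J$ with $\|J\|\le4\gamma/n$. Let $r(\beta)=e^{\beta\mathscr L}-\id-\beta\mathscr L$. It satisfies $\|r(\beta)\|_\diamond\le2\beta^2$ and $\|r'(\beta)\|_\diamond\le4|\beta|$. The averaged channel $\mathscr C$ satisfies
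$$\mathscr C-e^{b\theta\mathscr L}=i\theta[J,\cdot]+\big(r(2\theta)-r(b\theta)\big)-(1-\kappa)\,r(2\theta)+\sum_{\nu\ne\emptyset}\Pr[\nu]\,\mathscr E_\nu.$$
Bounding the four terms in order,
$$\|\mathscr C-e^{b\theta\mathscr L}\|_\diamond\le\frac{8\gamma\theta}n+32\gamma\theta^2+24\gamma\theta^2+24\gamma\theta^2.$$

Choose $\theta=\pi/(bm)\le6/m$ and repeat the procedure $m$ times. The ideal channels compose to conjugation by $e^{i\pi P}=\Rf_x$, and the total error is at most $48\gamma/n+2880\gamma/m$.
\end{proof}

For $\gamma>1/2$ we use classical queries. Theorem \ref{Theorem:Old} would be enough here, but it also follows quickly from Proposition \ref{Proposition:Main}, which keeps the proof self-contained.

\begin{lemma}\label{Lemma:Classical}
With $O(q^2)$ classical queries, one can sample from a distribution within total variation distance $1/10$ of $\mu_x$.
\end{lemma}

\begin{proof}
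If $q>n/4$, read all of $x$. Otherwise, take the circuit of Proposition \ref{Proposition:Main} and replace each $\Rf_{x,z}$ by $m$ partial swaps $e^{i\pi\SW/m}$ with fresh copies of $\ket{\phi_{x,z}}$. By \eqref{Eq:Swap} and Taylor's formula, each partial swap is within diamond distance $4(\pi/m)^2$ of conjugation by $e^{i\pi\kb{\phi_{x,z}}/m}$. The total error is at most $24\pi^2q/m$, which is at most $1/10$ for some $m=O(q)$.

We obtain an input-independent circuit that consumes $L=6qm=O(q^2)$ copies of $\ket{\phi_{x,z}}$ and works for every $z$. It therefore works when the $z_j$ are independent uniform phases. Grouping terms by their multiset $h$ of indices, which has size at most $L$, we can write
$$\ket{\phi_{x,z}}^{\otimes L}=\sum_h\sqrt{w_h}\,\Big(\prod_{j\in h}z_j\Big)\ket{h,x}.$$
The probabilities $w_h$ do not depend on $x$ or $z$. The unit vector $\ket{h,x}$ is determined by $h$ and the symbols $x_j$ for $j\in h$. Averaging over $z$ gives the mixed state $\sum_hw_h\kb{h,x}$. A classical algorithm can draw $h$ according to $w$, query these symbols, and compute the output distribution of the circuit on $\ket{h,x}$.
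\end{proof}

\begin{restated}
For every permutation symmetric function $f$, every integer $p\ge1$ and every $\gamma\in[0,1]$, we have $Q^{p\|}(f)=O(1+Q(f)/\sqrt p)$ and $Q_\gamma(f)=O(Q(f)+\gamma Q^2(f))$.
\end{restated}

\begin{proof}
We may assume $Q(f)\ge1$. By majority voting, there is an algorithm $\alg$ with $q=O(Q(f))$ queries and error at most $1/10$. By symmetry, a sample from $\mu_x$ equals $f(x)$ with probability at least $9/10$, for every $x\in S$. Proposition \ref{Proposition:Parallel} now gives the first bound.

For the second bound, it is enough to sample from $\mu_x$ within total variation distance $1/10$. Let $c$ be the constant of Lemma \ref{Lemma:Echo}. There are three cases.
\begin{enumerate}
\item If $\gamma>1/2$, Lemma \ref{Lemma:Classical} uses $O(q^2)=O(\gamma q^2)$ classical queries.
\item If $n\le120\,cq$, read all of $x$ with $O(q)$ classical queries.
\item Otherwise $\gamma\le1/2$ and $q\le n/4$. Run the circuit of Proposition \ref{Proposition:Main}, and implement each reflection by Lemma \ref{Lemma:Echo} with $m=1+\lfloor120\,c\gamma q\rfloor$. The total error is at most $6qc(\gamma/m+\gamma/n)\le1/20+1/20$. The number of noisy queries is $18qm=O(q+\gamma q^2)$.\qedhere
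\end{enumerate}
\end{proof}

These simulations control the number of queries only, and we make no claim about their running time. We also treated parallelism and noise separately. The behavior of search suggests that $O(1+Q(f)/\sqrt p+\gamma Q^2(f)/p)$ rounds of $p$ noisy queries should suffice for every permutation symmetric function. Our argument does not give this, because Lemma \ref{Lemma:Block} needs noiseless rounds, and we leave it open.

\end{document}
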